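\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\,\diff A}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Fekete sets and the maximum principle]{Beurling--Landau densities of weighted Fekete sets and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31A15; 31C20; 82B21}
\keywords{Weighted Fekete set; droplet; equidistribution; discrepancy; maximum principle}

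\begin{abstract}
Let $Q$ be an external field in the plane, with droplet $S$ and equilibrium measure $\sigma$. Ameur and Ortega-Cerd\`a proved that the weighted Fekete sets of $Q$ have Beurling--Landau density $1$ in the bulk of $S$ and, when $Q=|z|^2$, density $1/2$ at the boundary. We give a short proof of these results, based on Jensen's formula and the maximum principle. It shows more: for every $n$ and every disk $B$ of radius $R/\sqrt n$, the number of points of an $n$-Fekete set in $B$ differs from $n\sigma(B)$ by at most $C(1+R)$. The disk may lie anywhere in the plane, and no regularity of $\partial S$ is needed.
\end{abstract}

\maketitle

This note gives an elementary proof of the equidistribution theorems for weighted Fekete sets in \cite{AOC}. Each Fekete point minimizes the potential created by the other points and the external field. Using this fact for two points at a time, we see that the potentials which they feel differ at most by the logarithm of their squared distance, plus a constant. The maximum principle carries this estimate to the whole plane. It follows that the locally averaged electric field is bounded, and Gauss's theorem then counts the points.

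\section{Fekete sets and their densities}

\subsection{Potentials and droplets}\label{setting}
We work in the setting of \cite{AOC}. Write $\diff A=\diff x\,\diff y/\pi$ and $\Delta=\partial\overline\partial$, and let $D(p;r)$ be the open disk of radius $r$ about $p$. For a compactly supported real measure $\tau$ put
$$U^\tau(z)=\int\log|z-w|^2\,\diff\tau(w),$$
so that $\Delta U^\tau\dA=\diff\tau$ in the sense of distributions.

The external field $Q:\C\to\R\cup\{+\infty\}$ is lower semicontinuous and finite on a set of positive capacity, and $Q(z)/\log|z|^2\to+\infty$ as $z\to\infty$. Let $\wh Q$ be the upper envelope of the subharmonic minorants of $Q$ which are at most $\log_+|z|^2+O(1)$. The \emph{droplet} is the compact set $S=\{Q=\wh Q\}$. As in \cite{AOC}, $Q$ is assumed to be of class $C^3$, with $\Delta Q>0$, near $S$.

We take from weighted potential theory only the classical description of the \emph{equilibrium measure} $\sigma$: it is a probability measure, and
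\begin{equation}\label{frostman}
\diff\sigma=\1_S\,\Delta Q\dA,\qquad \wh Q=U^\sigma+\text{const.}
\end{equation}
See \cite[Theorems I.1.3 and I.4.1]{ST} and \cite{HM}. Throughout, $K=\max_S\Delta Q$.

\subsection{Densities in the bulk}
An \emph{$n$-Fekete set} $\F_n=\{z_{n1},\ldots,z_{nn}\}$ is a minimizer of the energy
\begin{equation}\label{energy}
n\sum_{j=1}^nQ(z_{nj})-\sum_{i<j}\log|z_{ni}-z_{nj}|^2 .
\end{equation}
Choose one such set for each $n$, and write $\F=\{\F_n\}$.

\begin{defn}
Let $\zeta=(p_n)$ be a sequence in $S$. The \emph{lower Beurling--Landau density} of $\F$ along $\zeta$ is
$$D^-(\F;\zeta)=\liminf_{R\to\infty}\,\liminf_{n\to\infty}
\frac{\#\big(\F_n\cap D(p_n;R/\sqrt n)\big)}{R^2\Delta Q(p_n)}.$$
The \emph{upper density} $D^+(\F;\zeta)$ has $\limsup$ in both places. Let $d_n(\zeta)=\dist(p_n,\C\setminus S)$.
\end{defn}

\begin{thm}\label{bulk}
If $\sqrt n\,d_n(\zeta)\to\infty$, then $D^-(\F;\zeta)=D^+(\F;\zeta)=1$.
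\end{thm}

The proof is in \S\ref{pdens}. The main theorem of \cite{AOC}, Theorem 1.3 there, is this statement under the stronger hypothesis $\sqrt n\,d_n(\zeta)\ge3\log^2n$.

\subsection{The boundary and the Ginibre case}
Call a point of $\partial S$ \emph{regular} if, near that point and after a rotation, $S$ is the region below the graph of a $C^1$ function.

\begin{thm}\label{edge}
If $\sqrt n\,d_n(\zeta)$ is bounded and all accumulation points of $\zeta$ are regular, then $D^-(\F;\zeta)=D^+(\F;\zeta)=1/2$.
\end{thm}

This is also proved in \S\ref{pdens}. For the Ginibre potential $Q=|z|^2$ we have $S=\overline\D$, and every boundary point is regular. Thus if $\sqrt n(1-|p_n|)\to L$, both densities equal $1$ when $L=\infty$ and $1/2$ when $L<\infty$. This is \cite[Theorem 1.5]{AOC}. Theorems \ref{bulk} and \ref{edge} also contain the conjecture of \cite[\S1.4]{AOC} on smoothly bounded droplets, without the assumption that $Q$ be real-analytic.

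\subsection{A discrepancy estimate}
Both theorems follow from one inequality, valid for each fixed $n$.

\begin{thm}\label{disc}
For every $n\ge1$, $p\in\C$ and $R>0$,
$$\Big|\#\big(\F_n\cap D(p;R/\sqrt n)\big)-n\sigma\big(D(p;R/\sqrt n)\big)\Big|\le100\,\big(1+R\sqrt K\big).$$
\end{thm}

The proof is in \S\ref{pdisc}. Numerical constants are kept to make checking easy; they have not been optimized.

\subsection{Earlier work and related topics}
The proof in \cite{AOC} follows Landau \cite{L}. It establishes sampling and interpolation properties of Fekete sets, relates these to the spectrum of a concentration operator, and estimates the spectrum through asymptotics of the correlation kernel. Lev and Ortega-Cerd\`a \cite{LO} developed a more direct kernel argument on compact manifolds. For real-analytic $Q$, Ameur \cite{A} simplified the proof in the bulk, and treated the boundary under a hypothesis on the limiting kernels. Ameur and Romero \cite{AR} removed that hypothesis for connected droplets with smooth boundary, using the asymptotics of Hedenmalm and Wennman \cite{HW}. In the same setting, Marceca and Romero \cite{MR} obtained the discrepancy $O(R\sqrt{\log R}\log\log R)$ as $n\to\infty$, and $O(R)$ at distance $\gtrsim\log n/\sqrt n$ from $\partial S$. These methods also apply to general sampling and interpolating families and to Coulomb gases at low temperature, which are not considered here.

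A second approach is due to Rota Nodari and Serfaty \cite{RS}; see also \cite{AS}. It uses renormalized energy, screening and a bootstrap on scales. It gives the discrepancy $O(R)$ for squares at distance at least $n^{-\alpha}$ from $\partial S$, for some $\alpha<1/2$.

Our proof uses none of these results, but several of its ingredients are known. Lemma \ref{one} is the classical bound for the weighted Lagrange polynomials of a Fekete set (\cite[\S III.5]{ST}, \cite[\S6.1]{AOC}) in logarithmic form. Lemma \ref{near} is a variant of Lieb's separation argument, for which see \cite{RS} and \cite{Se}; separation of Fekete points by potential theory goes back to Dahlberg \cite{D}. Moving or averaging particles also underlies the upper density bounds of Lieb, Rougerie and Yngvason \cite{LRY} and of Thoma \cite{Th1,Th2}. The smearing of point charges is Onsager's device \cite{O}. Deducing discrepancy estimates from bounds for a potential is classical as well; see Blatt \cite{B} and Totik \cite{T}, and, for a recent instance on surfaces which reaches the scale $n^{-1/4}$, Hedenmalm and Xie \cite{HX}. The steps which we have not found in the literature are the global estimates in Lemmas \ref{key} and \ref{field}.

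\section{The averaged potential and the counting of points}

\subsection{Rescaling}
Fix $n$ and dilate the plane by the factor $a=\sqrt{Kn}$. Put
$$z_j=az_{nj},\qquad \mu=\sum_{j=1}^n\delta_{z_j},\qquad \nu(E)=n\sigma(E/a).$$
The points $z_j$ are distinct, the measures $\mu$ and $\nu$ both have mass $n$, and
$$0\le\diff\nu\le\diff A.$$
The potential felt by the $j$-th point, and its value at that point, are
$$u_j(z)=U^\nu(z)-\sum_{i\ne j}\log|z-z_i|^2,\qquad c_j=u_j(z_j).$$

We remove the singularities by averaging over unit disks. The average of $\log|\cdot|^2$ over $D(z;1)$ is
$$\lambda(z)=\begin{cases}|z|^2-1,&|z|\le1,\\ \log|z|^2,&|z|\ge1.\end{cases}$$
This is a $C^1$ function with $\lambda\ge-1$ and $|\nabla\lambda|\le2$. The \emph{averaged potential} is
$$v(z)=\int_{D(z;1)}U^{\nu-\mu}\dA=\int\lambda(z-w)\,\diff(\nu-\mu)(w).$$
It is of class $C^1$, and it tends to $0$ at infinity because $\mu$ and $\nu$ have the same mass. Directly from the definitions,
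\begin{align}
\Delta v(z)&=\nu(D(z;1))-\mu(D(z;1)),\label{lap}\\
v(z)+\lambda(z-z_j)&=\int_{D(z;1)}u_j\dA.\label{avg}
\end{align}

\subsection{The main lemmas}
The first lemma is the heart of the proof, and the second is deduced from it.

\begin{lem}\label{key}
For all $j$ and all $z\in\C$, we have $|v(z)-c_j|\le\lambda(z-z_j)+20$.
\end{lem}

This is proved in \S\ref{pkey}.

\begin{lem}\label{field}
We have $|\nabla v|\le180$ on $\C$.
\end{lem}

This is proved in \S\ref{pfield}.

\subsection{Proof of Theorem \ref{disc}}\label{pdisc}
Write $D_t=D(ap;t)$, understood to be empty if $t\le0$. By Gauss's theorem and Lemma \ref{field},
$$\Big|\int_{D_t}\Delta v\dA\Big|\le\frac1{4\pi}\int_{\partial D_t}|\nabla v|\,|\diff z|\le90\,t,\qquad t>0.$$
For any positive measure $\tau$, Fubini's theorem gives
$$\tau(D_{t-1})\le\int_{D_t}\tau(D(z;1))\dA(z)\le\tau(D_{t+1}).$$
Apply these inequalities with $t\pm1$ in place of $t$, and use \eqref{lap} and $\diff\nu\le\diff A$. We get
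\begin{align*}
\mu(D_t)&\le\nu(D_{t+2})+90(t+1)\le\nu(D_t)+94(t+1),&&t>0,\\
\mu(D_t)&\ge\nu(D_{t-2})-90(t-1)\ge\nu(D_t)-94(t-1),&&t\ge2.
\end{align*}
For $t<2$ we have $\nu(D_t)\le4$. Hence $|\mu(D_t)-\nu(D_t)|\le100(1+t)$ for all $t>0$. Take $t=R\sqrt K$. \qed

\subsection{Proof of Theorems \ref{bulk} and \ref{edge}}\label{pdens}
Let $B_n=D(p_n;R/\sqrt n)$, where $R\ge1$. On $S$, the function $\Delta Q$ is uniformly continuous and has a positive lower bound. Theorem \ref{disc} therefore gives
$$\limsup_{n\to\infty}\left|\frac{\#(\F_n\cap B_n)}{R^2\Delta Q(p_n)}-\frac{A(S\cap B_n)}{A(B_n)}\right|\le\frac CR,$$
with $C$ depending only on $Q$. If $\sqrt n\,d_n(\zeta)\to\infty$, then $B_n\subset S$ for large $n$, and Theorem \ref{bulk} follows.

For Theorem \ref{edge}, choose a constant $M$ and points $q_n\in\partial S$ with $|p_n-q_n|\le M/\sqrt n$. The $q_n$ accumulate only at regular points. So for fixed $t$, the part of $\partial S$ in $D(q_n;t/\sqrt n)$ is eventually a graph within distance $o(1/\sqrt n)$ of its tangent at $q_n$, and
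$$nA\big(S\cap D(q_n;t/\sqrt n)\big)\to t^2/2.$$
When $R>M$, the disk $B_n$ lies between the two disks given by $t=R-M$ and $t=R+M$. All limit points of $A(S\cap B_n)/A(B_n)$ thus lie between $\frac12(1-M/R)^2$ and $\frac12(1+M/R)^2$. Let $R\to\infty$. \qed

\section{Estimates for the averaged potential}

It remains to prove Lemmas \ref{key} and \ref{field}. We use Jensen's formula in the form
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}U^\tau(p+r\e^{\imag\theta})\,\diff\theta-U^\tau(p)=\int\log_+\frac{r^2}{|w-p|^2}\,\diff\tau(w).
\end{equation}
It applies to $u_j$ at $p=z_j$, with $\tau=\nu-\sum_{i\ne j}\delta_{z_i}$, and to $v$ at any point, with $\diff\tau=\Delta v\dA$. For $\diff\tau=\diff A$ the right hand side equals $r^2$.

\subsection{Moving one point}
The extremal property of Fekete sets enters only through the following lemma.

\begin{lem}\label{one}
We have $u_j\ge c_j$ on $\C$. Consequently,
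\begin{equation}\label{lower}
v(z)\ge c_j-\lambda(z-z_j),\qquad z\in\C.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega(z)=n(Q-\wh Q)(z/a)$. Then $\omega\ge0$, with equality on $\supp\nu$. By \eqref{frostman}, the energy \eqref{energy}, as a function of the $j$-th rescaled point alone, is $u_j+\omega+\text{const}$. Hence $z_j$ minimizes $u_j+\omega$.

The function $u_j:\C\to(-\infty,+\infty]$ is continuous, and it is superharmonic off $\supp\nu$. Moreover $u_j(z)=\log|z|^2+o(1)\to+\infty$ as $z\to\infty$. By the minimum principle, $u_j$ attains its minimum at some $b\in\supp\nu$. Therefore
$$c_j\le u_j(z_j)+\omega(z_j)\le u_j(b)+\omega(b)=\min_\C u_j.$$
Now \eqref{lower} follows from \eqref{avg}.
\end{proof}

\subsection{Estimates near a Fekete point}
Close to $z_j$, the inequality \eqref{lower} can be reversed up to a constant.

\begin{lem}\label{near}
We have
\begin{equation}\label{upper}
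v(z)\le c_j+9\qquad\text{when}\quad|z-z_j|\le1.
\end{equation}
Moreover, $|\Delta v|\le12$ on $\C$.
\end{lem}

\begin{proof}
Let $m(r)$ be the mean of $u_j-c_j$ over the circle $|z-z_j|=r$. By Lemma \ref{one}, \eqref{jensen} and $\diff\nu\le\diff A$,
\begin{equation}\label{mean}
0\le m(r)\le r^2-\sum_{i\ne j}\log_+\frac{r^2}{|z_i-z_j|^2}.
\end{equation}
Let $|z-z_j|\le1$. Since $u_j-c_j\ge0$ and $D(z;1)\subset D(z_j;2)$, \eqref{avg} gives
$$v(z)+\lambda(z-z_j)-c_j\le\int_{D(z_j;2)}(u_j-c_j)\dA=\int_0^2m(r)\,2r\,\diff r\le8.$$
As $\lambda\ge-1$, this proves \eqref{upper}.

Taking $r=4$ in \eqref{mean}, we see that at most $16/\log4<12$ other points lie within distance $2$ of $z_j$. So a unit disk contains at most $12$ of the points, and $-12\le\Delta v\le1$ by \eqref{lap}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{pkey}
Fix $j$. In view of \eqref{lower}, only the upper bound for $v$ is needed. For any $k$, apply \eqref{lower} with the index $k$ at the point $z_j$, and then \eqref{upper}:
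$$c_k\le v(z_j)+\lambda(z_j-z_k)\le c_j+9+\lambda(z_k-z_j).$$
If $|z-z_k|\le1$, then \eqref{upper} with the index $k$ and the bound $|\nabla\lambda|\le2$ give
$$v(z)\le c_k+9\le c_j+20+\lambda(z-z_j).$$
Thus the continuous function $h(z)=v(z)-\lambda(z-z_j)$ is at most $c_j+20$ on the compact set $E=\bigcup_k\overline{D(z_k;1)}$. Off $E$ we have $\Delta h(z)=\nu(D(z;1))\ge0$, and $h(z)\to-\infty$ as $z\to\infty$. By the maximum principle, $h\le c_j+20$ on all of $\C$. \qed

\subsection{Proof of Lemma \ref{field}}\label{pfield}
After a translation, it suffices to estimate $\nabla v(0)$. Let $z_j$ be a point of the configuration nearest to $0$, and define $r\ge2$ by
$$r^2=\max\{4,\,|z_j|-1\}.$$
If $|z|\le r^2$, then $|z-z_j|\le2r^2+1\le r^4$. So by Lemma \ref{key},
\begin{equation}\label{osc}
|v(z)-c_j|\le8\log r+20\le40\log r,\qquad|z|\le r^2.
\end{equation}

We claim that
\begin{equation}\label{mass}
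\int_{D(0;r)}|\Delta v|\dA\le48.
\end{equation}
For $r=2$ this follows from $|\Delta v|\le12$. If $r>2$, then $D(0;r^2+1)$ contains none of the points, so $\Delta v\ge0$ in $D(0;r^2)$. Jensen's formula on the circle of radius $r^2$, together with \eqref{osc}, then gives
$$2\log r\int_{D(0;r)}\Delta v\dA\le\int\log_+\frac{r^4}{|w|^2}\,\Delta v(w)\dA(w)\le80\log r,$$
and \eqref{mass} follows.

Finally, differentiating the Poisson--Jensen formula for $v-c_j$ in $D(0;r)$ at the center, we have
$$\partial v(0)=\frac1{2\pi r}\int_0^{2\pi}\big(v(r\e^{\imag\theta})-c_j\big)\e^{-\imag\theta}\,\diff\theta
-\int_{D(0;r)}\Big(1-\frac{|w|^2}{r^2}\Big)\frac{\Delta v(w)}{w}\dA(w).$$
By \eqref{osc}, the first term has modulus at most $40(\log r)/r<15$. In the second term, the region $|w|<1$ contributes at most $12\int_\D|w|^{-1}\dA=24$, and the rest contributes at most $48$, by \eqref{mass}. Hence $|\nabla v(0)|=2|\partial v(0)|\le180$. \qed

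\end{document}
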